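\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Classification of quasi-symmetric $3$-designs for almost all $v$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasi-symmetric $3$-designs are the $3$-$(v,k,\lambda)$ designs with exactly two block intersection numbers. Sane and Shrikhande conjectured in 1987 that, up to complementation, each of them is an extension of a symmetric design, the Witt $4$-$(23,7,1)$ design, or its residual. We prove this conjecture for almost all $v$: for all but $O(X^{7/9+\eps})$ integers $v\le X$, every quasi-symmetric $3$-design on $v$ points is a Hadamard $3$-design. We also prove it whenever $k-1$ and $v-2$ are coprime. The conjecture for all $v$ remains open. The proof combines a divisibility condition for $3$-designs, obtained from coordinatewise products in a lattice, with a bound on the denominator of an auxiliary rational function of the parameters.
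\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{$t$-$(v,k,\lambda)$ design} is a set $V$ of $v$ \emph{points} together with a nonempty set of $k$-subsets of $V$, called \emph{blocks}, such that any $t$ points lie in exactly $\lambda$ blocks. We assume throughout that $3\le k\le v-3$. The sizes of the intersections of two distinct blocks are the \emph{intersection numbers} of the design. A design with exactly two intersection numbers $x<y$ is \emph{quasi-symmetric}.

Quasi-symmetric $2$-designs are plentiful: every Steiner $2$-design with more blocks than points is one. Quasi-symmetric $4$-designs are the same as tight $4$-designs, and work completed in 1979 by Enomoto, Ito and Noda \cite{EIN} and Bremner \cite{Bremner} shows that the only ones are the Witt $4$-$(23,7,1)$ design and its complement. This paper is concerned with the strength in between, $t=3$.

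In 1973, Cameron \cite{Cameron} studied the quasi-symmetric $3$-designs with $x=0$, which are the extensions of symmetric designs. Such a design is a \emph{Hadamard $3$-design}, that is, a $3$-$(4n,2n,n-1)$ design, or else its parameters $(v,k,\lambda)$ are
\[
 \bigl((\lambda+1)(\lambda^2+5\lambda+5),\ (\lambda+1)(\lambda+2),\ \lambda\bigr),\qquad (112,12,1),\qquad\text{or}\qquad (496,40,3).
\]
Apart from these and their complements, the known examples are the Witt $4$-$(23,7,1)$ design, its residual $3$-$(22,7,4)$ design, and their complements. In 1987, Sane and Shrikhande \cite{SS87} proposed that the list is complete; see also \cite{SSbook}.

\begin{conjecture}[Sane and Shrikhande]
\label{conj:SS}
Up to complementation, every quasi-symmetric $3$-design is an extension of a symmetric design, the Witt $4$-$(23,7,1)$ design, or its residual $3$-$(22,7,4)$ design.
\end{conjecture}

In 1990, Calderbank and Morton \cite{CM} settled the case $x=1$ by finding the integer points on certain elliptic curves, and Pawale and Sane \cite{PS} gave a shorter proof. In 1992, Pawale \cite{Pawale} settled the cases $y-x\le 2$. These results fix an intersection number or the difference of the two. As far as we know, the conjecture has not been established for any set of values of $v$ of positive density. We establish it for a set of density one, with a power saving.

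\begin{theorem}[Main result]
\label{thm:main}
For every $\eps>0$, the number of integers $v\le X$ for which there is a quasi-symmetric $3$-design on $v$ points other than a Hadamard $3$-design is $O_\eps(X^{7/9+\eps})$.
\end{theorem}

Thus for almost all $v$, a quasi-symmetric $3$-design on $v$ points exists if and only if a Hadamard matrix of order $v$ exists. There is also an explicit class of parameters for which we obtain the conjecture with no exceptional set.

\begin{theorem}
\label{thm:coprime}
There is no quasi-symmetric $3$-$(v,k,\lambda)$ design with $\gcd(k-1,v-2)=1$.
\end{theorem}

These theorems fall short of Conjecture~\ref{conj:SS} in full. In particular, Theorem~\ref{thm:main} does not show that the number of counterexamples is finite.

\subsection{Feasible parameters and divisibility}

The classical conditions on a quasi-symmetric design come from its block graph, which is strongly regular \cite{GoethalsSeidel}. The least eigenvalue of this graph is $-m$, where
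\[
 d:=y-x,\qquad m:=(k-x)/d,
\]
so $m$ is an integer. For a $3$-design, the inequality of Neumaier \cite{Neumaier} and Calderbank \cite{CalIneq} holds with equality, which gives one polynomial equation in $v,k,x,y$. This leaves three free parameters, one more than for tight designs. For a given pair $(m,d)$, the equation allows very few values of $v$. However, about $X\log X$ pairs $(m,d)$ satisfy $md\le X$ and $m\le\sqrt X$, so this observation alone does not restrict the set of possible $v\le X$.

Further conditions come from the self-orthogonal codes spanned by the blocks modulo the primes dividing $d$; see \cite{CalGeom}. We use a different feature of these codes, namely their behavior under coordinatewise multiplication. It gives the following condition, which does not require quasi-symmetry. Here $\lambda_i$ is the number of blocks through $i$ given points.

\begin{theorem}
\label{thm:theta}
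Let $d$ be a positive integer, and suppose that all intersection numbers of a $3$-$(v,k,\lambda)$ design are congruent to $k$ modulo $d$. Then
\[
 \theta:=\frac{\lambda_1-3\lambda_2+2\lambda_3}{d^2}
\]
is an integer, and every prime factor of $d$ divides $\theta$.
\end{theorem}

For example, $8$ divides $\lambda_1-3\lambda_2+2\lambda_3$ in every self-orthogonal $3$-design. The first assertion of the theorem is an integrality condition on triple counts, of the kind used for orthogonal arrays by Gavrilyuk, Suda and Vidali \cite{GSV} and by Gavrilyuk and Suda \cite{GavrilyukSuda}. The second rests on an integral form of the standard fact that a code closed under coordinatewise multiplication is spanned by idempotents with disjoint supports.

\subsection{Strategy and organization}

We attach to a quasi-symmetric $3$-design a positive integer $\ell$, which is a polynomial in $v,k,x,y$, and study the auxiliary function $\Delta/\ell$, where $\Delta:=v-2k$. It vanishes only for Hadamard $3$-designs. Otherwise it has the following properties.
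\begin{enumerate}
\item We have $\theta=m(m-1)\Delta/\ell$. By Theorem~\ref{thm:theta}, the values of $m$ and $\Delta/\ell$ therefore leave very few possibilities for $d$.
\item The denominator of $\Delta/\ell$ divides $2UG$, where $d\equiv 2m-1\pmod U$ and $G^2$ divides $v-2$.
\item We have $|\Delta/\ell|<1/q$, where $q:=\ell/(v-2)$.
\end{enumerate}
If $U$ or $G$ is large, then (ii) places $(m,d)$ or $v$ in a thin set. If both are small and $q$ is large, then (ii) and (iii) leave few values of $\Delta/\ell$, and (i) applies. If $q$ is small, then one of the integers $\ell$ and $v-2-4m(m-1)$ is small, and we enumerate that integer instead. Controlling the denominators of an auxiliary function of the parameters is a technique that Xiang \cite{Xiang} used to classify tight $2s$-designs. Here the denominators are not bounded, and we measure what a large denominator forces.

Theorem~\ref{thm:theta} is proved in Section~\ref{sec:theta}. Section~\ref{sec:aux} derives the parameter equations and property (ii). Section~\ref{sec:count} gives five upper bounds for the number of possible $v$. Section~\ref{sec:coprime} proves Theorem~\ref{thm:coprime}, and Section~\ref{sec:main} combines the five bounds to prove Theorem~\ref{thm:main}.

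\begin{notation}
We write $b$ for the number of blocks and $a^{\underline j}:=a(a-1)\cdots(a-j+1)$. In a $3$-design, for $i+j\le3$, the number of blocks containing $i$ given points and avoiding $j$ other given points is
\[
 \lambda_{i,j}=b\,\frac{k^{\underline i}\,(v-k)^{\underline j}}{v^{\underline{i+j}}}>0 .
\]
Subsets of $V$ are identified with their characteristic vectors. For $\xi,\eta\in\Z^V$, we write $\xi\cdot\eta$ for the inner product, $\xi\circ\eta$ for the coordinatewise product, and $|\xi|:=\xi\cdot\one$, where $\one$ is the all-ones vector. The $p$-adic valuation is $\val_p$. Implied constants may depend on $\eps$, whose value may change from line to line. We use freely that a nonzero integer of size $X^{O(1)}$ has $O(X^\eps)$ divisors.
\end{notation}

\section{Divisibility of $\theta$}
\label{sec:theta}

This section proves Theorem~\ref{thm:theta}. Fix a $3$-design and an integer $d$ as in that theorem, and let
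\[
 \Gamma:=\{\xi\in\Z^V:\ \xi\cdot B\bmod d\text{ is the same for all blocks }B\}.
\]
The lattice $\Gamma$ contains $\one$, and by hypothesis it contains every block. The main point is that multiplication by $\theta$ times a block preserves $\Gamma$.

\subsection{A product formula}

For each $\xi\in\Gamma$, choose an integer $c(\xi)$ congruent to the numbers $\xi\cdot B$ modulo $d$, taking $c(\xi):=k$ when $\xi$ is a block. For $\xi,\eta\in\Gamma$, let
\[
 \Psi(\xi,\eta):=\sum_B\frac{\xi\cdot B-c(\xi)}{d}\cdot\frac{\eta\cdot B-c(\eta)}{d}\;B .
\]
This is an integer combination of blocks, so $\Psi(\xi,\eta)\in\Gamma$.

\begin{lemma}
\label{lem:product}
Let $\alpha(\xi):=\bigl((\lambda_2-\lambda_3)|\xi|-(\lambda_1-\lambda_2)c(\xi)\bigr)/d^2$. For all $\xi,\eta\in\Gamma$, there is a rational number $\beta$ such that
\begin{equation}
\label{eq:product}
 \Psi(\xi,\eta)=\theta\,\xi\circ\eta+\alpha(\eta)\,\xi+\alpha(\xi)\,\eta+\beta\,\one .
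\end{equation}
\end{lemma}

\begin{proof}
The number of blocks containing points $i,j,h$, not necessarily distinct, is
\[
 \lambda_3+(\lambda_2-\lambda_3)(\delta_{ij}+\delta_{ih}+\delta_{jh})+d^2\theta\,\delta_{ij}\delta_{ih}.
\]
Hence, for every point $i$,
\begin{align*}
 \sum_{B\ni i}(\xi\cdot B)(\eta\cdot B)&=\lambda_3|\xi||\eta|+(\lambda_2-\lambda_3)\bigl(\xi_i|\eta|+\eta_i|\xi|+\xi\cdot\eta\bigr)+d^2\theta\,\xi_i\eta_i,\\
 \sum_{B\ni i}\xi\cdot B&=\lambda_2|\xi|+(\lambda_1-\lambda_2)\xi_i .
\end{align*}
Expand the $i$-th coordinate of $\Psi(\xi,\eta)$ with these formulas, and collect the terms independent of $i$ into $\beta$.
\end{proof}

\subsection{Closure under products}

\begin{proposition}
\label{prop:closure}
The number $\theta$ is an integer, and $\theta\,\xi\circ A\in\Gamma$ for every $\xi\in\Gamma$ and every block $A$.
\end{proposition}

\begin{proof}
The function $\alpha$ has the same value $\alpha_0$ at all blocks. Choose a block $A_1$, distinct points $i,i'\in A_1$ and a point $j\notin A_1$. Since $\lambda_{1,2}>0$, some block $A_2$ contains $i$ and avoids $i'$ and $j$. The sets $A_1\cap A_2$, $A_1\setminus A_2$ and $V\setminus(A_1\cup A_2)$ are then nonempty. By \eqref{eq:product}, the integer vector $\Psi(A_1,A_2)$ takes on them the values $\theta+2\alpha_0+\beta$, $\alpha_0+\beta$ and $\beta$. Therefore $\alpha_0$ and $\theta$ are integers.

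Now let $\xi\in\Gamma$ and let $A$ be a block. By \eqref{eq:product},
\[
 \Psi(\xi,A)-\theta\,\xi\circ A-\alpha_0\,\xi=\alpha(\xi)A+\beta\,\one
\]
for some rational $\beta$. The left side is an integer vector, and $A$ takes both values $0$ and $1$. So $\alpha(\xi)$ and $\beta$ are integers. Thus every term other than $\theta\,\xi\circ A$ lies in $\Gamma$, and so does that term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Fix a point $i$, and let $A_1,\dots,A_r$ be the blocks through it. Since $\lambda_{1,1}>0$, their intersection is $\{i\}$. Starting from $\one$ and applying Proposition~\ref{prop:closure} $r$ times, we find that $\Gamma$ contains $\theta^rA_1\circ\dots\circ A_r$, which is $\theta^r$ times the characteristic vector of $\{i\}$. Its inner products with the blocks take both values $0$ and $\theta^r$. Hence $d$ divides $\theta^r$.
\end{proof}

\section{Auxiliary function $\Delta/\ell$}
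\label{sec:aux}

The goal of this section is to describe the denominator of $\Delta/\ell$. From now on, the design is a quasi-symmetric $3$-design with intersection numbers $x<y$, and $d=y-x$. Put
\begin{gather*}
 w:=v-2,\qquad K:=k(v-k),\qquad T:=(k-1)(v-k-1)=K-w-1,\qquad \Delta:=v-2k,\\
 S:=(k-x)+(k-y),\qquad P:=(k-x)(k-y),\qquad \ell:=w(S-1)-2T,\qquad q:=\ell/w .
\end{gather*}
Note that $|\Delta|<w$. Since $4T=w^2-\Delta^2$, we have
\begin{equation}
\label{eq:Delta}
 \Delta^2=w^2-2w(S-1)+2\ell .
\end{equation}

\subsection{Parameter equations}

Equation \eqref{eq:basic} below is the equation of Neumaier and Calderbank in our notation. We include its proof because the same computation gives the other parameters. We also use the theorem of Ray-Chaudhuri and Wilson \cite{RW} that a family of $k$-subsets of a $v$-set with two intersection numbers has at most $\binom v2$ members.

\begin{lemma}
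\label{lem:parameters}
We have
\begin{gather}
\label{eq:basic}
 Pw(w+1)=K(\ell+T),\\
\label{eq:lambda}
 b=v+\frac{vT}{\ell},\qquad \lambda_1=k+\frac{kT}{\ell},\qquad
 \lambda_{2,1}=\frac{P(k-1)}{\ell},\qquad \lambda_{1,2}=\frac{P(v-k-1)}{\ell}.
\end{gather}
In particular, $\ell$ divides $vT$ and $kT$. Moreover, $\ell\ge S-1>0$.
\end{lemma}

\begin{proof}
Fix a block $A$ and let $a(B):=|A\setminus B|$. For $j\le3$ we have $\sum_Ba(B)^{\underline j}=k^{\underline j}\lambda_{0,j}$. For $j=1,2,3$, these sums are $bK/(v(v-1)w)$ times
\[
 w(w+1),\qquad Tw,\qquad T(T-w+1),
\]
respectively. The polynomial $F(a):=a^2-Sa+P$ vanishes at $a(B)$ for every block $B\ne A$. Therefore $\sum_Ba(B)F(a(B))=0$ and $\sum_BF(a(B))=P$.

Since $aF(a)=a^{\underline3}+(3-S)a^{\underline2}+(1-S+P)a$, the first relation says that
\[
 T(T-w+1)+(3-S)Tw+(1-S+P)w(w+1)=0 .
\]
This rearranges to $Pw(w+1)=K(Sw-w-T)$, which is \eqref{eq:basic}. Since $F(a)=a^{\underline2}+(1-S)a+P$, the second relation and \eqref{eq:basic} give
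\[
 P=\frac{bK}{v(v-1)w}\Bigl(Tw-(S-1)w(w+1)+(w+2)(\ell+T)\Bigr)=\frac{bK\ell}{v(v-1)w}.
\]
As $P>0$, we get $\ell>0$. The formulas for $\lambda_{2,1}$ and $\lambda_{1,2}$ follow at once. Comparing with \eqref{eq:basic} gives $b=v(\ell+T)/\ell$, and $\lambda_1=bk/v$.

Finally, $b\le\binom v2$ gives $2T\le(w-1)\ell$. Hence $w(S-1)=\ell+2T\le w\ell$.
\end{proof}

Let $N$ be the $v\times b$ incidence matrix. Then $N^{\mathsf T}N=(k-x)I+dE+xJ$, where $E$ is a $(0,1)$-matrix and $J$ is the all-ones matrix. Since $b>v$, the kernel of $N$ contains a nonzero vector, and its coordinate sum is zero. So $-(k-x)/d$ is a rational eigenvalue of the integer matrix $E$, and $m=(k-x)/d$ is an integer. As $y<k$, we have $m\ge2$. Put
\[
 M:=m(m-1),\qquad \sigma:=2m-1,\qquad R:=w-4M,\qquad c:=d^2+1-(S-1)^2 .
\]
Then $S=\sigma d$, $P=Md^2$ and $\sigma^2=4M+1$. Both intersection numbers are congruent to $k$ modulo $d$, so Theorem~\ref{thm:theta} applies. Since $\lambda_1-3\lambda_2+2\lambda_3=\lambda_{1,2}-\lambda_{2,1}$, it follows from \eqref{eq:lambda} that
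\begin{equation}
\label{eq:theta}
 \theta=\frac{M\Delta}{\ell}.
\end{equation}

\begin{lemma}
\label{lem:conic}
We have
\begin{gather}
\label{eq:conic}
 (\ell-w-1)^2=d^2w^2+cw+1,\\
\label{eq:q}
 w\bigl(d^2-(q-1)^2\bigr)=4Md^2-2(S-1+q).
\end{gather}
Moreover, the following statements hold.
\begin{enumerate}
\item \label{itm:nondeg} $(m,d)\neq(2,1)$, $\ell>2$ and $c^2\ne4d^2$.
\item \label{itm:divide} $w$ divides $\ell(\ell-2)$.
\item \label{itm:size} $q<d+1$ and $w>\sigma^2-1-2(\sigma+1)/d$. In particular, $m\ll\sqrt v$.
\item \label{itm:R} $|R|\,d^2\le w(1+q)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $\ell$, we have $2K=(wS+1)-(\ell-w-1)$ and $2(\ell+T)=(wS+1)+(\ell-w-1)$. Also $4P=S^2-d^2$. So \eqref{eq:basic} becomes
\[
 (S^2-d^2)w(w+1)=(wS+1)^2-(\ell-w-1)^2,
\]
which is \eqref{eq:conic}. Substituting $\ell=qw$ gives \eqref{eq:q}.

If $(m,d)=(2,1)$, then $S=3$ and $c=-2$. In that case \eqref{eq:conic} gives $\ell\in\{2,2w\}$, and so $T\in\{w-1,0\}$. This is impossible, because $3\le k\le v-3$ implies $T\ge2(w-2)$ and $w\ge4$. Hence $S-d=2(m-1)d\ge4$. It follows that $\ell\ge S-1>d+1\ge2$, and that $c\pm2d=(d\pm1)^2-(S-1)^2\neq0$. This proves \ref{itm:nondeg}. Reducing \eqref{eq:conic} modulo $w$ proves \ref{itm:divide}.

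Adding $d^2-(q-1)^2$ to both sides of \eqref{eq:q} gives
\[
 (w+1)\bigl(d^2-(q-1)^2\bigr)=(S-1)^2-q^2 .
\]
The right side is positive, since $S-1-q=2T/w$ and $q>0$. So $q<d+1$, and then \eqref{eq:q} gives $wd^2>4Md^2-2(S+d)$. This proves \ref{itm:size}.

Finally, \eqref{eq:q} says that $Rd^2=w(q-1)^2-2(S-1+q)$. Since $S-1\le\ell=qw$, we get $|R|d^2\le w(q^2+1)+2q$, which proves \ref{itm:R}.
\end{proof}

\subsection{Denominators of $\Delta/\ell$}

By \eqref{eq:theta}, the denominator of $\Delta/\ell$ divides $M$. We now split it into a part that relates $d$ to $m$ and a part whose square divides $w$.

\begin{proposition}
\label{prop:denominator}
Suppose that $\Delta\ne0$, and let $n$ be the denominator of $\Delta/\ell$ in lowest terms. Then $n$ divides $M$, and there are positive divisors $U$ and $G$ of $M$ such that
\[
 n\mid 2UG,\qquad d\equiv\sigma\pmod U,\qquad G^2\mid w,\qquad G^2\mid\ell .
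\]
\end{proposition}

\begin{proof}
We have $n\mid M$ because $\theta$ is an integer. Let $U:=\gcd(n,S-1)$. Let $G:=n/U$ if this number is odd, and $G:=n/(2U)$ otherwise. Then $U$ and $G$ divide $M$, and $n\mid2UG$. Modulo $U$ we have $\sigma d\equiv1$ and $\sigma^2\equiv1$, so $d\equiv\sigma$.

By Lemma~\ref{lem:parameters}, $\ell$ divides $vT$ and $\Delta T$. Since $2T\equiv w(S-1)\pmod\ell$, it follows that
\begin{equation}
\label{eq:twodivs}
 \ell\mid vw(S-1),\qquad \ell\mid\Delta w(S-1).
\end{equation}
Let $p$ be a prime dividing $G$, write $\val:=\val_p$, and put $\tau:=\val 2$. By the definition of $G$,
\begin{equation}
\label{eq:valG}
 \val G=\val\ell-\val\Delta-\val(S-1)-\tau .
\end{equation}
The second relation in \eqref{eq:twodivs} gives $\val w\ge\val G+\tau>\tau$. Hence $\val v=\val(w+2)=\tau$. The first relation in \eqref{eq:twodivs} now gives $\val G+\val\Delta\le\val w$, while \eqref{eq:valG} gives $\val G+\val\Delta\le\val\ell$. Thus
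\[
 \val G+\val\Delta\le\mu,\qquad\text{where }\mu:=\min(\val w,\val\ell).
\]
On the other hand, $2\val\Delta\ge\mu$ by \eqref{eq:Delta}. Therefore $2\val G\le\mu$, as required.
\end{proof}

\section{Upper bounds for the number of $v$}
\label{sec:count}

In this section we consider quasi-symmetric $3$-designs with $v\le X$ and $\Delta\ne0$. For each of them,
\begin{equation}
\label{eq:ranges}
 m\ll X^{1/2},\qquad md=k-x\le X .
\end{equation}
With $U$ and $G$ as in Proposition~\ref{prop:denominator}, we define five quantities:
\begin{equation}
\label{eq:Z}
 Z_1:=\frac{md}{U},\qquad Z_2:=\frac{mUG}{q},\qquad Z_3:=\frac XG,\qquad Z_4:=\frac{\ell}{G},\qquad Z_5:=\frac{m|R|}{G}.
\end{equation}
The goal is to show that few values of $v$ occur when any one of them is small.

\subsection{Recovering $v$ from other parameters}

\begin{lemma}
\label{lem:md}
For given $m$ and $d$, there are $O(X^\eps)$ possible values of $v$.
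\end{lemma}

\begin{proof}
Equation \eqref{eq:conic} can be written as
\[
 \bigl(2d^2w+c-2d(\ell-w-1)\bigr)\bigl(2d^2w+c+2d(\ell-w-1)\bigr)=c^2-4d^2 .
\]
The right side depends only on $m$ and $d$, has size $X^{O(1)}$, and is nonzero by Lemma~\ref{lem:conic}\ref{itm:nondeg}. It has $O(X^\eps)$ factorizations into two integers, and the sum of the two factors determines $w$.
\end{proof}

\begin{lemma}
\label{lem:mtheta}
For given $m$ and $\theta$, there are $O(X^\eps)$ possible values of $v$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, we have $0<|\theta|\le X^3$. By Theorem~\ref{thm:theta}, all prime factors of $d$ divide $\theta$. The number of positive integers $d\le X$ with this property is at most
\[
 X^\eps\prod_{p\mid\theta}\bigl(1-p^{-\eps}\bigr)^{-1}\ll X^\eps|\theta|^\eps,
\]
because $(1-p^{-\eps})^{-1}\le p^\eps$ for all sufficiently large $p$. Now apply Lemma~\ref{lem:md}.
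\end{proof}

\subsection{Five counts}

\begin{proposition}
\label{prop:count}
Let $X^{1/2}\le Y\le X$. The number of $v\le X$ for which some quasi-symmetric $3$-design on $v$ points has $\Delta\ne0$ and $\min(Z_1,\dots,Z_5)\le Y$ is $O(X^\eps Y)$.
\end{proposition}

\begin{proof}
We treat the five inequalities in turn. By \eqref{eq:ranges}, the sum of $1+Y/m$ over all possible $m$ is $O(X^\eps Y)$. Also, for given $m$, the integer $M$ has $O(X^\eps)$ divisors.

\smallskip
\noindent\textbf{Case 1}: $Z_1\le Y$. Choose $m$ and the divisor $U$ of $M$. The integer $d$ is at most $YU/m$ and is congruent to $\sigma$ modulo $U$, so it has at most $1+Y/m$ values. Lemma~\ref{lem:md} gives the bound.

\smallskip
\noindent\textbf{Case 2}: $Z_2\le Y$. Choose $m$ and the denominator $n$ of $\Delta/\ell$, which divides $M$. The numerator of $\Delta/\ell$ has absolute value
\[
 \frac{n|\Delta|}{\ell}\le\frac{2UG}{q}\le\frac{2Y}{m}.
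\]
These data determine $\theta$ by \eqref{eq:theta}. Lemma~\ref{lem:mtheta} gives the bound.

\smallskip
\noindent\textbf{Case 3}: $Z_3\le Y$. Then $w$ is divisible by $G^2$ with $G\ge X/Y$. The number of such $w\le X$ is at most $\sum_{G\ge X/Y}X/G^2\ll Y$.

\smallskip
\noindent\textbf{Case 4}: $Z_4\le Y$. Write $\ell=G^2t$ with $t$ a positive integer. Then $Gt\le Y$, so $\ell$ has $O(X^\eps Y)$ values, all at most $Y^2$. By Lemma~\ref{lem:conic}, $w$ divides the nonzero integer $\ell(\ell-2)$. So each value of $\ell$ allows $O(X^\eps)$ values of $w$.

\smallskip
\noindent\textbf{Case 5}: $Z_5\le Y$. Choose $m$ and the divisor $G$ of $M$. Since $G$ divides $w$ and $M$, it divides $R$. The integer $R/G$ has at most $1+2Y/m$ values, and each of them determines $w=4M+R$.
\end{proof}

\section{The coprime case}
\label{sec:coprime}

When $k-1$ and $w$ are coprime, the divisibility conditions bound $\ell$ from both sides. We first record these bounds and then show that they are incompatible.

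\begin{lemma}
\label{lem:coprime}
Suppose that $\gcd(k-1,w)=1$. Then
\[
 \ell\mid Md,\qquad \ell\mid2d(\sigma-d),\qquad w\mid2(\ell-2).
\]
\end{lemma}

\begin{proof}
The hypothesis implies $\gcd(k-1,v-k-1)=1$ and $\gcd(T,w)=1$.

For a block $A$ and distinct points $i,j$, we have
\[
 \sum_{B\ni i,j}|A\cap B|=k\lambda_3+\lambda_{2,1}\,|A\cap\{i,j\}| .
\]
The left side is congruent to $k\lambda_2$ modulo $d$. Comparing pairs with $|A\cap\{i,j\}|=0$ and $|A\cap\{i,j\}|=1$ shows that $d$ divides $\lambda_{2,1}$. So $d$ also divides $\lambda_{1,2}=\lambda_{2,1}+d^2\theta$. By \eqref{eq:lambda}, $\ell$ divides $Md(k-1)$ and $Md(v-k-1)$, and hence it divides $Md$.

Let $u:=\gcd(\ell,T)$ and $C:=\ell/u$. The integer $u$ divides $\ell+2T=w(S-1)$ and is coprime to $w$, so it divides $S-1=\sigma d-1$. In particular it is coprime to $d$, so it divides $M$. Since $\sigma(S-1)\equiv d-\sigma\pmod M$, we get $u\mid\sigma-d$.

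Since $\ell$ divides $vT$ and $kT$, the integer $C$ divides $v$ and $k$. Thus $w\equiv-2$ and $T\equiv1$ modulo $C$, and $0\equiv\ell\equiv-2S\pmod C$. So $C$ divides $\gcd(2\sigma d,Md)$, which divides $2d$ because $\gcd(\sigma,M)=1$. This proves $\ell\mid2d(\sigma-d)$.

Finally, $\gcd(\ell,w)=\gcd(2T,w)$ divides $2$. So Lemma~\ref{lem:conic}\ref{itm:divide} gives $w\mid2(\ell-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coprime}]
Suppose that such a design exists. Since $\ell>2$, Lemma~\ref{lem:coprime} gives $2\ell=hw+4$ for some positive integer $h$. In particular $q>1/2$. Recall that $\sigma\ge3$ is odd and that $(\sigma,d)\ne(3,1)$.

\smallskip
\noindent\textbf{Case 1}: $d\ge\sigma$. Since $\Delta^2\ge0$, equation \eqref{eq:Delta} gives $w\ge2(S-1-q)$. As $q<d+1$, we obtain
\[
 w>2(\sigma-1)d-4\ge2\sigma(\sigma-1)-4\ge\sigma^2-1=4M .
\]
Hence $q\le Md/w<d/4$. Together with $q>1/2$, this gives $|q-1|<d/4$, and so $w<\frac{16}{15}(\sigma^2-1)$ by \eqref{eq:q}. On the other hand,
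\[
 w\ge2(S-1-q)>2\sigma d-2-\frac d2\ge2\sigma^2-\frac\sigma2-2 .
\]
These two bounds are incompatible for $\sigma\ge3$.

\smallskip
\noindent\textbf{Case 2}: $d<\sigma$ and $h\ge2$. Then
\[
 w\le\ell-2\le2d(\sigma-d)-2\le\frac{\sigma^2}2-2 .
\]
By Lemma~\ref{lem:conic}\ref{itm:size}, we have $w>\sigma^2-\sigma-2$ if $d\ge2$. If $d=1$, we have $w>\sigma^2-2\sigma-3$ and $\sigma\ge5$. Each lower bound exceeds $\sigma^2/2-2$, a contradiction.

\smallskip
\noindent\textbf{Case 3}: $d<\sigma$ and $h=1$. Substituting $\ell=w/2+2$ into \eqref{eq:conic} gives
\begin{equation}
\label{eq:h1}
 (4d^2-1)w=4(S^2-2S-d^2-1).
\end{equation}
We also have $w=2\ell-4\le4(S-d^2-1)$. With $t:=S-2d^2=d(\sigma-2d)$, these two relations give
\[
 0\le(4d^2-1)(S-d^2-1)-(S^2-2S-d^2-1)=(2-t)(1+t).
\]
So $-1\le t\le2$. Since $t$ is an odd multiple of $d$, the pair $(\sigma,d)$ is $(1,1)$, $(3,1)$ or $(5,2)$, and only the last is allowed. For it, \eqref{eq:h1} gives $w=20$, whence $\ell=12$ and $T=84$. This contradicts $\gcd(T,w)=1$.
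\end{proof}

\begin{remark}
The values reached at the end of Case 3 are those of the $3$-$(22,7,4)$ design, for which $\gcd(k-1,v-2)=2$. So the hypothesis of Theorem~\ref{thm:coprime} cannot be weakened to $\gcd(k-1,v-2)\le2$.
\end{remark}

\section{Proof of the main result}
\label{sec:main}

In view of Proposition~\ref{prop:count}, it remains to identify the designs with $\Delta=0$ and to show that one of the $Z_i$ is small for every other design.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a quasi-symmetric $3$-design with $v\le X$.

\smallskip
\noindent\textbf{Case 1}: $\Delta=0$. Here $w=2(k-1)$, $K=k^2$, $T=(k-1)^2$ and $\ell=2(k-1)(S-k)$. Equation \eqref{eq:basic} becomes
\[
 2(2k-1)P=k^2(2S-k-1),
\]
so $2k-1$ divides $2S-k-1$. Since $\ell>0$ and $x+y\ge1$, we have $k<S\le2k-1$. Thus $0<2S-k-1\le3k-3$, and therefore $2S-k-1=2k-1$. This gives $S=3k/2$ and $\ell=k(k-1)$. By \eqref{eq:lambda}, $b=2v-2$, and so $\lambda=k/2-1$. The design is a Hadamard $3$-design.

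\smallskip
Suppose from now on that $\Delta\ne0$. By \eqref{eq:Z}, we have $Z_1Z_2=m^2dG/q$. Using \eqref{eq:ranges} and Lemma~\ref{lem:conic}\ref{itm:R}, we obtain
\begin{align}
\label{eq:123}
 Z_1Z_2Z_3&=\frac{m^2dX}{q}\ll\frac{X^2d}{q},\\
\label{eq:124}
 Z_1Z_2Z_4&=m^2dw\ll X^2d,\\
\label{eq:125}
 Z_1Z_2Z_5&=\frac{m^3d|R|}{q}\le\frac{m^3w(1+q)^2}{qd}.
\end{align}
Let $Z:=\min(Z_1,\dots,Z_5)$. Each of these three products is at least $Z^3$.

\smallskip
\noindent\textbf{Case 2}: $\Delta\ne0$ and $q\ge1$. Then \eqref{eq:125} gives $Z^3\ll X^{5/2}q/d$. Multiplying by \eqref{eq:123}, we get $Z^6\ll X^{9/2}$. Hence $Z\ll X^{3/4}$.

\smallskip
\noindent\textbf{Case 3}: $\Delta\ne0$ and $q<1$. By Lemma~\ref{lem:parameters}, $qw=\ell\ge S-1\ge md$. So \eqref{eq:125} gives
\[
 Z^3\le\frac{4m^3w}{qd}\le\frac{4m^2w^2}{d^2}\ll\frac{X^3}{d^2}.
\]
Multiplying by the square of \eqref{eq:124}, we get $Z^9\ll X^7$. Hence $Z\ll X^{7/9}$.

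\smallskip
Thus there is an absolute constant $c_0\ge1$ such that every quasi-symmetric $3$-design with $v\le X$ is a Hadamard $3$-design or satisfies $\Delta\ne0$ and $Z\le c_0X^{7/9}$. For large $X$, Proposition~\ref{prop:count} with $Y:=c_0X^{7/9}$ shows that the second alternative occurs for $O(X^{7/9+\eps})$ values of $v$.
\end{proof}

\end{document}
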